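# The Minimax Rate of Heteroskedastic PCA with Missing Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately an incoherent rank-$r$ principal subspace can be estimated from $n$ samples in dimension $d$, when each entry is observed with probability $p$ and the noise is heteroskedastic. The upper and lower bounds match up to polylogarithmic factors in the error, in $n$ and in $p$. They cover every noise level, sampling rate and condition number $\kappa$, and every rank from $4$ to $d/\mathrm{polylog}$. Smaller ranks are covered when $\kappa$ is bounded. The rate is the smaller of a pairwise-covariance rate and a complete-data rate at effective sample size $np\min\{1,dp/r\}^r$, and it is attained in polynomial time. Without noise and for $n\ge d$, the sampling threshold for consistency is $r\min\{\kappa/\sqrt{nd},\,(nd^r)^{-1/(r+1)}\}$. Thus the condition number cannot be removed from the problem, and HeteroPCA is optimal in a wide range of sampling rates even without noise. For bounded rank, we also construct data-driven confidence regions whose size matches the complete-data term.

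**Keywords:** principal component analysis, missing data, minimax rates, heteroskedastic noise, condition number, confidence regions

## 1 Introduction

Principal component analysis (PCA) is often applied to data in which each sample reveals only a few coordinates. The samples may then be impossible to complete, while their common subspace can still be learned. Spectral methods work in this regime, but they treat missingness as extra noise, so their error does not vanish with the true noise. This paper asks how much of that error is unavoidable.

### 1.1 Problem formulation

**Model.** Consider $n$ independent copies of
$$y=Af+\xi\in\mathbb R^d,\qquad S^\star=AA^\top=U^\star\Lambda^\star U^{\star\top},$$
where $A\in\mathbb R^{d\times r}$ and $S^\star$ has nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_r$.

- *Factors.* The vector $f$ is centered and isotropic, with sub-Gaussian norm at most $\tau$.
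- *Noise.* The $\xi_i$ are centered and independent of each other and of $f$. They have unknown variances $\omega_i^2$ and sub-Gaussian norms at most $\tau\omega_i$.
- *Sampling.* Each sample is seen on its own random set $\Omega$, which contains each coordinate independently with probability $p$.

Let $\mathcal P$ be the class of such models with
$$\|U^\star\|_{2,\infty}^2\le \mu r/d,\qquad \lambda\le\lambda_r\le\lambda_1\le\kappa\lambda,\qquad \max_i\omega_i\le\omega .$$
Here $\mu,\tau\ge2$ are constants, while $r$, $\kappa\ge2$ and $\omega\ge0$ may vary freely. We use the row-wise loss and minimax risk
$$\mathrm{dist}(U,U^\star)=\sqrt{d/r}\,\|UU^\top-U^\star U^{\star\top}\|_{2,\infty},\qquad \mathcal R=\inf_U\sup_{\mathcal P}\mathbb E[\mathrm{dist}(U,U^\star)\wedge1].$$

**What prior works leave open.** Yan, Chen and Fan (2024) developed inference for this model on the basis of HeteroPCA (Zhang, Cai and Wu, 2022). They conjectured that a refinement of HeteroPCA is needed for minimax optimality, and asked for the right dependence on $\kappa$ and $r$. The second question was also raised by Cai et al. (2021). Guarantees from matrix completion do vanish with the noise, but they require $dp\gtrsim r$. Below that level, the role of the noise and of $\kappa$ was not understood.

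### 1.2 Our contributions

- *Lower bound.* Theorem 1 shows that, in the worst case, only two kinds of observations matter: pairs of entries, and groups of $r+1$ entries from one sample.
- *Optimal estimation.* Theorem 2 attains this bound in polynomial time, with no assumption on the ratios of the noise levels. This settles the conjecture, which holds in one region of parameters and fails in another.
- *Inference.* For bounded rank, Theorem 3 gives asymptotically exact row-wise confidence regions whose size is free of $\kappa$ and vanishes with the noise.

### 1.3 Paper organization

Section 2 describes the estimator and Section 3 states the results. Sections 4 and 5 cover related work and open questions. The proofs are in the appendices.

### 1.4 Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $M_i$ for the $i$-th row of $M$, and $\|M\|_{2,\infty}=\max_i|M_i|$. The matrix $\mathrm{orth}(M)$ is an orthonormal basis of the column space of $M$, and $D=\mathrm{diag}(\omega_i^2)$. Constants $c,C$, including those in $\lesssim$ and $\asymp$, depend only on $\mu$ and $\tau$. Fix any $L\ge\log(10nd\kappa)$. We write $a\lessapprox b$ for $a\le L^Cb$. Finally, set
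$$\ell=\frac rd,\qquad k=\frac{dp}{r},\qquad q=k\wedge1,\qquad \sigma^2=\frac{\omega^2}{\ell\lambda}.$$
Thus $k$ is the number of observed entries per sample and per factor, and $\sigma^2$ is the entrywise noise-to-signal ratio.

## 2 The estimation algorithm

Given a pilot subspace, we impute the part of each sample that it explains and reweight only the residual. As the pilot improves, the residual shrinks to the noise level.

The estimator has two modes: *imputing* and *pairwise* (no imputation). Call the sampling *dense* if $k\ge C_\star\log(2r)$ for a large constant $C_\star$, and *sparse* otherwise. For $W$ with orthonormal columns, possibly none, write $P=I-WW^\top$.

**Algorithm 1 (covariance estimate $\hat S(W)$ from one batch).**

1. Let $\tilde p=1-(1-p)^{1/3}$. Using auxiliary randomness, write each $\Omega$ as the union of three independent Bernoulli$(\tilde p)$ sets $\Omega_1,\Omega_2,\Omega_3$. Let $\Pi_a$ be the coordinate projection onto $\Omega_a$.
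2. In pairwise mode, keep every sample and set $J=0$. In imputing mode, keep a sample if $W^\top\Pi_1W\succeq t_0I$, and set $J=\Pi_1W(W^\top\Pi_1W)^{-1}$. Here $t_0=\tilde p/2$ in the dense case and $t_0=1/(2rd)$ in the sparse case.
3. Put $u=y-WJ^\top y$ and $\hat y_a=WJ^\top y+\Pi_au/\tilde p$ for $a=2,3$. Let $\hat\Sigma$ be the average of $(\hat y_2\hat y_3^\top+\hat y_3\hat y_2^\top)/2$ over the kept samples.
4. Find the diagonal matrix $\hat D$ with $\mathrm{diag}(P\hat DP)=\mathrm{diag}(P\hat\Sigma P)$. Return $\hat S(W)=\hat\Sigma-\hat D$.

When $W$ has $r$ columns, Algorithm 1 relies on samples with $r+2$ observed entries. In the sparse case this is one too many, so we use determinants instead.

**Algorithm 2 (estimate of $S^\star W$ from $r+1$ entries).**

1. Keep a sample if $\Omega$ has more than $r$ elements, and draw a uniform subset $T\subseteq\Omega$ of size $r+1$.
2. Let $\Delta$ be the determinant of the rows of $[W\ y]$ indexed by $T$. Let $\Phi=\partial\Delta/\partial W\in\mathbb R^{d\times r}$ be the matrix of cofactors. With $\mathsf N=\binom d{r+1}$, set
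$$g=\mathsf N\Delta(\Delta W-\Phi),\quad h=\mathsf N\Big(\frac{\Phi^\top\Phi}{d-r}-\Delta^2I\Big),\quad \theta_i=\mathsf N\Delta^2(1_{i\in T}-|W_i|^2).$$
3. Let bars denote averages over the kept samples. Find the diagonal $\hat D$ with $\mathrm{diag}(P\hat DP)=\bar\theta$, and return $W\bar h+\bar g-\hat DW$.

For $W$ with $r$ columns, let $Z(W)$ be the output of Algorithm 2 in the sparse imputing case. In all other cases let $Z(W)=\hat S(W)W$.

**Algorithm 3 (subspace estimate).** Every call below uses a fresh batch of $\lfloor n/(16L^2)\rfloor$ samples from the first half of the data.

- *Initialization.* Let $W$ have no columns, and set $s=\kappa\lambda$.
- *Phase I.* While $W$ has fewer than $r$ columns:
  1. Let $V$ collect the eigenvectors of $\hat S(W)$ with eigenvalue above $s/8$.
  2. Repeat $\lceil2L\rceil$ times: $V\leftarrow\mathrm{orth}(\hat S(W)V)$.
  3. Set $W\leftarrow V$ and $s\leftarrow s/2$.
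- *Phase II.* Repeat $\lceil2L\rceil$ times: $W\leftarrow\mathrm{orth}(Z(W))$. Output $U=W$.

If a step is undefined or the batches run out, the output is arbitrary. The running time is polynomial in $n$, $d$ and $L$. Neither the noise levels nor $\lambda_r$ need be known.

## 3 Minimax theory and inference procedures

### 3.1 Key quantities and assumptions

Throughout, assume $d\ge rL^{C_0}$ for a sufficiently large constant $C_0$. The two competing rates are
$$\varepsilon_{\rm pair}=(\kappa+\sigma^2)\sqrt{\frac r{npq}},\qquad \varepsilon_{\rm full}(N)=\Big(\sigma+\frac{\sigma^2}{\sqrt{k\vee1}}\Big)\sqrt{\frac rN}.$$
The effective sample size $npq^r$ enters through the two versions
$$N_+=np\,(1\wedge C_2k)^r,\qquad N_-=np\Big(1\wedge\frac{c_2k}{\log 2r}\Big)^r,$$
where $C_2$ is a large constant and $c_2$ is a small one.

### 3.2 The minimax rate

**Theorem 1 (lower bound).** *Suppose that $r\notin\{2,3\}$ or $\kappa\le L$. Then*
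$$\mathcal R\gtrsim\min\{1,\ L^{-C}\varepsilon_{\rm pair},\ L^{-C}\varepsilon_{\rm full}(N_+)\}.$$
*If $N_+\le rL^{-C}$, then $\mathcal R\gtrsim\min\{1,L^{-C}\varepsilon_{\rm pair}\}$, even when $\omega=0$. Both bounds hold already for Gaussian factors and Gaussian noise of known common variance.*

**Theorem 2 (upper bound).** *Run Algorithm 3 in either of the following settings.*

*(a) Pairwise mode, with $\varepsilon:=\varepsilon_{\rm pair}\le L^{-C_0}$.*

*(b) Imputing mode, with $\varepsilon:=\varepsilon_{\rm full}(N_-)\le L^{-C_0}$ and $N_-\ge rL^{C_0}$.*

*Then for every model in $\mathcal P$, with probability at least $1-e^{-L}$,*
$$\mathrm{dist}(U,U^\star)\le L^C\varepsilon+e^{-L}.$$

Up to polylogarithmic factors in the error, in $n$ and in $p$, and up to the numerical precision $e^{-L}$, the two theorems give
$$\mathcal R\approx\begin{cases}\min\{1,\ \varepsilon_{\rm pair}\},& npq^r<r,\\ \min\{1,\ \varepsilon_{\rm pair},\ \varepsilon_{\rm full}(npq^r)\},& npq^r>r.\end{cases}$$
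Since $q$ is raised to the power $r$, the slack in $p$ cannot be moved into the error when $r$ grows. Setting $\sigma=0$ and solving for $p$ gives the following.

**Corollary 1.** *Let $\omega=0$, $r\ge4$, $n\ge d$, and*
$$p^\star=r\min\Big\{\frac{\kappa}{\sqrt{nd}},\ (nd^r)^{-1/(r+1)}\Big\}.$$
*Then $\mathcal R\gtrsim1$ if $p\le L^{-C}p^\star$, and $\mathcal R\le1/L$ if $p\ge L^Cp^\star$.*

**Interpretations and implications.** We ignore logarithmic factors in these remarks.

- *A second phase transition.* Let $r\ge2$ and $\kappa$ be bounded, with $\omega=0$ and $n\gg d$. For $(nd)^{-1/2}\ll p\ll(nd^r)^{-1/(r+1)}$, the minimax error is $1/(p\sqrt{nd})$. Above this range it drops to numerical precision. The drop occurs well below the matrix completion threshold $1/d$.
- *When HeteroPCA is optimal.* For bounded $r$ and $\kappa$, Yan, Chen and Fan (2024) show that HeteroPCA attains $\varepsilon_{\rm pair}$. Suppose $k,\sigma\le1$. This rate is optimal if $npk^r\ll1$ or $\sigma^2\gtrsim k^{r-1}$, so no refinement helps there. Otherwise it can be improved by exactly the factor $\sigma k^{-(r-1)/2}$.
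- *Rank and condition number.* Below the second transition, and for $k,\sigma\le1$, accuracy $\varepsilon$ takes $n\approx\kappa^2r^2/(dp^2\varepsilon^2)$ samples. Above the transition, $\kappa$ can be avoided entirely.

**Comparison with prior estimation theory.** In our notation, the general theorem of Cai et al. (2021) requires $p\gtrsim\max\{\kappa^2r/\sqrt{nd},\ \kappa^4r/n\}$, and its error does not vanish with the noise. Guarantees free of $\kappa$ are known for complete data (Zhou and Chen, 2025) and for exact matrix completion (see Hariri, 2026). Theorem 1 shows that no such guarantee can extend down to $p\approx r/\sqrt{nd}$ when $n\gg d$.

### 3.3 Confidence regions for the principal subspace

Let $W$ be the output of Algorithm 3 in imputing mode. Compute $Z=Z(W)$ from the second half of the data, and let $n'$ be the number of kept samples. By construction $Z=\bar z-\hat DW$, where the per-sample term $z$ is $Wh+g$ in the sparse case and $(\hat y_2\hat y_3^\top+\hat y_3\hat y_2^\top)W/2$ in the dense case.

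Let $\hat\Gamma_i$ be the sample covariance of the rows $(Pz)_i$, and put $\hat H=W^\top Z$ and $\tilde U=Z\hat H^{-1}$. With $\chi^2_{r,1-\alpha}$ denoting the chi-square quantile, define
$$\mathsf{CR}_i=\big\{x:\ n'\,|(\tilde U_i-x)\hat H\hat\Gamma_i^{-1/2}|^2\le\chi^2_{r,1-\alpha}\big\}.$$
The target is $U^\natural=U^\star(W^\top U^\star)^{-1}$, the basis of the true subspace that is aligned with $W$.

**Theorem 3.** *Let $r$ be bounded and $d\to\infty$. Assume the conditions of Theorem 2(b) with $\lambda=\lambda_r$. Assume also $\varepsilon\ge e^{-L}$ and $\min_i\omega_i\gtrsim\omega$. Then for fixed $\alpha$, uniformly in $i$,*
$$\mathbb P(U^\natural_i\in\mathsf{CR}_i)\to1-\alpha .$$
*With probability tending to one, $\mathsf{CR}_i$ has diameter $O(\varepsilon_{\rm full}(npq^r)\sqrt{r/d})$, with no logarithmic factor.*

### 3.4 Key technical ingredients

The upper bound uses the fact that $S^\star V$ lies in the true subspace for every $V$. Errors inside that subspace, which carry the large eigenvalues, therefore do no harm. All other errors scale with the current residual.

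The lower bound must make groups of $3,\dots,r$ entries no more useful than pairs and groups of $r+1$. We hide a weak factor behind strong ones, with a coupling strength tuned to the sampling rate.

## 4 Other related works

Spectral estimators with missing entries were studied by Lounici (2014), Montanari and Sun (2018) and Cai et al. (2021). The last paper also gives lower bounds for the noise terms and for the threshold $1/\sqrt{nd}$. Zhu, Wang and Samworth (2022) prove a rank-one lower bound. They also propose primePCA, which imputes by regression on the current subspace after discarding ill-conditioned samples. Step 2 of Algorithm 1 follows that idea.

Cao, Liang and Valiant (2023) and Zhang et al. (2026) give pairwise estimators for samples with a bounded number of entries. Optimal inference is available in the matrix completion regime (Chen et al., 2019; Huang and Gu, 2026). The role of $r+1$ entries per sample in noiseless identifiability is described by Pimentel-Alarcón, Boston and Nowak (2016).

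Several other tools are borrowed. The vectors $\hat y_a$ are augmented inverse-probability estimates (Robins, Rotnitzky and Zhao, 1994). Working down the spectrum with fresh samples is in the spirit of Hardt and Wootters (2014). The use of Cauchy–Binet for unbiased estimation, and the counting argument in Lemma 2, come from volume sampling (Dereziński and Warmuth, 2018).

## 5 Discussion

We have identified the minimax rate of heteroskedastic PCA with missing data as a function of rank, condition number, noise level and sampling rate. Several questions remain.

- *Ranks two and three.* Theorem 2 applies, but we have not proved a matching lower bound for large $\kappa$.
- *Incoherence and logarithms.* We treat $\mu$ as a constant. Sample splitting costs logarithmic factors that a practical method should avoid.
- *Efficiency.* We do not claim optimal constants in Theorem 3, and we have not analyzed the maximum likelihood estimator.

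## Appendix A. Preliminaries

"W.o.p." means with probability at least $1-e^{-CL}$, where $C$ can be made as large as needed by enlarging the other constants. Union bounds over samples, rows and batches are therefore harmless. The constant $C_0$ is chosen last.

We use two inequalities for independent matrices $X_t$ with $\|X_t\|\le B$ (Tropp, 2015).

- *Bernstein.* If the $X_t$ are centered and $d_1\times d_2$, and both $\|\sum\mathbb EX_tX_t^\top\|$ and $\|\sum\mathbb EX_t^\top X_t\|$ are at most $v$, then $\mathbb P(\|\sum X_t\|\ge x)\le(d_1+d_2)e^{-x^2/(2v+2Bx/3)}$.
- *Chernoff.* If the $X_t$ are positive semidefinite and $j\times j$, with $aI\preceq\sum\mathbb EX_t\preceq bI$, then $\mathbb P(\lambda_{\min}(\sum X_t)\le a/2)\le je^{-a/(8B)}$. Also $\mathbb P(\|\sum X_t\|\ge x)\le j2^{-x/B}$ for $x\ge6b$.

**Lemma 1.** *Let $(x_t,x_t')$, $t\le n'\le n$, be independent pairs of vectors of dimensions $d_1,d_2\le d$. Suppose $x_t$ and $x_t'$ are images of $(f_t,\xi_t)$ under two random linear maps that are independent of each other and of $(f_t,\xi_t)$. If $\mathrm{Cov}(x_t)\preceq aI$, $\mathrm{Cov}(x_t')\preceq bI$, and $|x_t||x_t'|\lessapprox B$ w.o.p., then w.o.p.*
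$$\Big\|\frac1{n'}\sum_t(x_tx_t'^\top-\mathbb Ex_tx_t'^\top)\Big\|\lessapprox\sqrt{\frac{ab(d_1+d_2)}{n'}}+\frac B{n'}.$$

*Proof.* Linear forms in $(f,\xi)$ have comparable $L^4$ and $L^2$ norms. Condition on the two maps, apply Cauchy–Schwarz, and then use their independence. For fixed $v,v'$ this gives
$$\mathbb E(v^\top x)^2(v'^\top x')^2\lesssim\mathbb E(v^\top x)^2\,\mathbb E(v'^\top x')^2.\tag{1}$$
Hence both matrix variances of $xx'^\top$ are $O(ab(d_1+d_2))$. Truncate to the event $|x||x'|\lessapprox B$ and apply Bernstein. Truncation moves the mean by $O(d\sqrt{ab}\,e^{-CL/2})$, which is negligible. ∎

**Lemma 2.** *Let $W$ have $j\le r$ columns and $\|W\|_{2,\infty}^2\le9\mu\ell$. In imputing mode, Algorithm 1 keeps a sample with probability at least $1/2$ in the dense case and at least $c^rq^j$ in the sparse case. Algorithm 2 keeps a sample with probability at least $c^rq^{r+1}$.*

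*Proof.* The dense case follows from Chernoff. For the sparse case, let $T$ range over sets of size $j$, and put $G_T=W_T^\top W_T$, where $W_T$ consists of the rows in $T$. Cauchy–Binet gives
$$\sum_T\det G_T=1,\qquad\sum_T\mathrm{tr}\,\mathrm{adj}\,G_T=j(d-j+1)\le rd.$$
If $\lambda_{\min}(G_T)<t_0$, then $\det G_T\le t_0\,\mathrm{tr}\,\mathrm{adj}\,G_T$. Such sets therefore contribute at most $1/2$ to the first sum. Hadamard's inequality gives $\det G_T\le(9\mu\ell)^j$, so at least $(9\mu\ell)^{-j}/2$ sets satisfy $G_T\succeq t_0I$.

Being kept is an increasing event, so we may lower $\tilde p$ to $p_0=\tilde p\wedge\ell\ge q\ell/3$. Each set then equals $\Omega_1$ with probability at least $p_0^j(1-\ell)^d\ge p_0^je^{-2r}$, which proves the claim. In the same way, Algorithm 2 keeps a sample with probability at least $\binom d{r+1}(q\ell)^{r+1}e^{-2r}$. ∎

## Appendix B. Analysis of the estimator (Theorem 2)

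Replace $\lambda$ by $\lambda_r$ and $\kappa$ by $\kappa\lambda/\lambda_r$, which can only decrease $\varepsilon$. Then rescale so that $\lambda_r=1$. For a pilot $W$, write
$$B=W^\top A,\qquad R=PA,\qquad H=BB^\top.$$
Call $(W,s)$ *good* if
$$\|W\|_{2,\infty}^2\le9\mu\ell,\qquad\|R\|^2\le s,\qquad\|R\|_{2,\infty}^2\le100\mu\ell s.$$
If $W$ has fewer than $r$ columns, this forces $s\ge1$. If $W$ has $r$ columns and $s\le1/2$, then $H\succeq I/2$.

Put $\delta_0=\varepsilon+\ell$ in pairwise mode and $\delta_0=\varepsilon+\ell+\sqrt{r/N_-}$ in imputing mode. In both modes $\delta_0\le3L^{-C_0/2}$. For $V$ with orthonormal columns, put $H_V=V^\top S^\star V$ and $O=A^\top VH_V^{-1/2}$. The columns of $O$ are orthonormal.

### B.1 Two key lemmas

**Lemma 3 (one batch).** *There is $\delta=L^C\delta_0$ such that, for any fixed good $(W,s)$, the following hold w.o.p.*

*(a) If $W$ has fewer than $r$ columns, then $-\delta(S^\star+sI)\preceq\hat S(W)-S^\star\preceq\delta(S^\star+sI)$. Moreover, for any fixed $V$ with $H_V\succeq sI/100$, we have $\hat S(W)VH_V^{-1/2}=A(O+\Xi)+E$ with*
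$$\|\Xi\|\le\delta,\qquad\|E\|\le\delta\sqrt s,\qquad\|E\|_{2,\infty}\le\delta\sqrt s\,(\sqrt\ell+\|V\|_{2,\infty}).$$

*(b) If $W$ has $r$ columns and $s\le1/2$, then, with $V=W$, we have $Z(W)H^{-1/2}=A(O+\Xi)+E$ with*
$$\|\Xi\|\le\delta,\qquad\|E\|+\|E\|_{2,\infty}/\sqrt\ell\le\delta\sqrt s+L^C\varepsilon.$$

**Lemma 4 (one power step).** *Let $a=\sigma_{\min}(V^\top A)>0$ and $A_0=A(I-OO^\top)$. Suppose $\|\Xi\|\le1/2$ and $\eta:=\|\Xi\|\|A_0\|+\|E\|\le a/4$. Then $V_+=\mathrm{orth}(A(O+\Xi)+E)$ and $R_+=(I-V_+V_+^\top)A$ satisfy*
$$\sigma_{\min}(V_+^\top A)\ge a-2\eta,\qquad\|R_+\|\le\|A_0\|+2\eta,\qquad\|V_+\|_{2,\infty}\le2\sqrt{\mu\ell}+4\|E\|_{2,\infty}/a,$$
$$\|R_+\|_{2,\infty}\le2(\sqrt{\mu\ell}+\|V_+\|_{2,\infty})(\|A_0\|+\|E\|)+2\|E\|_{2,\infty}.$$
*In addition, $\|A_0\|\le\|(I-VV^\top)A\|$, and $A_0=0$ if $V$ has $r$ columns.*

*Proof.* The last assertion holds because $V^\top A_0=0$, and because $O$ is square when $V$ has $r$ columns.

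Multiply $A(O+\Xi)+E$ on the right by $M=(I+O^\top\Xi)^{-1}$, which has norm at most $2$. The result is $Y=AO+F$, where $F=(A_0\Xi+E)M$ and $\|F\|\le2\eta$. Since $V^\top AO=H_V^{1/2}$, we have $\sigma_{\min}(AO)\ge a$, and so $\sigma_{\min}(Y)\ge a/2$. Also $\|(I-V_+V_+^\top)AO\|\le\|F\|$. Hence $\sigma_{\min}(V_+^\top AO)\ge a-2\eta$, which gives the first bound.

Any matrix $X$ with columns in the span of $U^\star$ obeys $\|X\|_{2,\infty}\le\sqrt{\mu\ell}\|X\|$. Both bounds on $R_+$ now follow from $A-YO^\top=A_0-FO^\top$. Finally, $Y(Y^\top Y)^{-1/2}$ is the sum of $EM(Y^\top Y)^{-1/2}$ and a matrix in the span of $U^\star$ of norm at most $2$. This gives the bound on $V_+$. ∎

### B.2 Proof of Theorem 2

Batches are fresh, so Lemma 3 applies conditionally at every call. Take $C_0$ so large that $L\delta$ and $L^C\varepsilon$ are below any required constant.

**Phase I.** The initial pair is good. Suppose $(W,s)$ is good at the start of a round. By Lemma 3(a), the selected eigenvectors satisfy
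$$H_V\succeq sI/10,\qquad\|(I-VV^\top)A\|^2\le s/6.$$
In particular, $V$ has at most $r$ columns. If it has none, $(V,s/2)$ is already good.

Otherwise, each power step has $\eta\le2\delta\sqrt s$. By Lemma 4, the bounds $H_V\succeq sI/100$ and $\|(I-VV^\top)A\|^2\le s/4$ persist through all $\lceil2L\rceil$ steps. Moreover,
$$\|V_+\|_{2,\infty}\le2\sqrt{\mu\ell}+40\delta(\sqrt\ell+\|V\|_{2,\infty}),$$
so the last two iterates have row norms at most $3\sqrt{\mu\ell}$. The last bound of Lemma 4 then shows that $(V,s/2)$ is good.

Phase I continues only while $s\ge1$, so it lasts at most $\log_2\kappa+1$ rounds. The whole algorithm thus makes at most $8L^2$ calls. In the final round $s\le10$ and $A_0=0$, so $(W,C\delta^2)$ is good at its end.

**Phase II.** Now let $s$ be the smallest number for which $(W,s)$ is good. Lemmas 3(b) and 4 preserve the bound on $\|W\|_{2,\infty}$ and give
$$\sqrt{s_+}\lesssim\delta\sqrt s+L^C\varepsilon.$$
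Hence $s$ stays below $1/2$, and at the end $\sqrt s\lesssim L^C\varepsilon+\delta e^{-2L}$. With $P^\star=U^\star U^{\star\top}$, we have $WW^\top-P^\star=WW^\top(I-P^\star)-PP^\star$. The rows of this matrix have norm at most $\|W\|_{2,\infty}\|PU^\star\|+\|PU^\star\|_{2,\infty}\lesssim\sqrt{\ell s}$. ∎

### B.3 Proof of Lemma 3 for Algorithm 1

Let $n'$ be the number of kept samples. It is w.o.p. at least half its mean. In pairwise mode $1/n'\lessapprox1/n$. In imputing mode, put $\Theta=1$ in the dense case and $\Theta=r^3$ in the sparse case. In the latter case Algorithm 1 is called only with $j\le r-1$. Lemma 2 and a small choice of $c_2$ therefore give
$$\Theta^2/(n'pq)\lessapprox1/N_-.\tag{2}$$
In both modes $r/(n'pq)\lessapprox\delta_0^2$. In particular $n'p\ge r$ and $n'dp^2\ge1$.

**Step 1: the residual.** Condition on all the sets $\Omega_1$. By Chernoff, w.o.p. they all satisfy $\|\Pi_1R\|^2\lesssim L(p+\ell)s$. In imputing mode $J^\top W=I$ and $\|J\|^2\le1/t_0$, so $u=(I-WJ^\top)(Rf+\xi)$. In pairwise mode $u=y$. Thus every $u_i$ and every $\xi_i$ has variance at most
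$$v=C\Theta(L\ell s+\omega^2)\ \ \text{(imputing)},\qquad v=C(\ell\kappa+\omega^2)\ \ \text{(pairwise)}.$$

Write $\hat y_a=Af+\zeta_a$, where $\zeta_a=\xi+(\Pi_a/\tilde p-I)u$. Then $\mathrm{Cov}(\zeta_a)\preceq C(v/p)I$, $\mathbb E\zeta_af^\top=0$ and $\mathbb E\zeta_2\zeta_3^\top=D$. W.o.p. $\max_iu_i^2\lessapprox v$. Sub-Gaussian tails and Bernstein's inequality over $\Omega_a$ then give, w.o.p.,
$$|f|^2\lessapprox r,\quad\zeta_{a,i}^2\lessapprox\frac v{p^2},\quad|\zeta_a|^2\lessapprox\frac{dv}p+\frac v{p^2},\quad|V^\top\zeta_a|^2\lessapprox\frac{rv}p+\frac{v\|V\|_{2,\infty}^2}{p^2}.\tag{3}$$

**Step 2: concentration.** We have
$$\hat\Sigma-S^\star-D=AE_0A^\top+E_1A^\top+AE_1^\top+E_2,$$
where $E_0,E_1,E_2$ are the centered averages of $ff^\top$, $(\zeta_2+\zeta_3)f^\top/2$ and $(\zeta_2\zeta_3^\top+\zeta_3\zeta_2^\top)/2$. Put $a_1=\sqrt{dv/(n'p)}$ and $a_2=a_1\sqrt{v/p}$. Apply Lemma 1 to these matrices and to the rows of $E_1$ and $E_2V$. Using (3), $n'p\ge r$ and $n'dp^2\ge1$, we obtain
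$$\|E_0\|\lessapprox\sqrt{r/n'}\lessapprox\delta_0,\qquad\|E_1\|\lessapprox a_1,\qquad\|E_1\|_{2,\infty}\lessapprox\sqrt\ell\,a_1,$$
$$\|E_2\|\lessapprox a_2+a_1^2,\qquad\|E_2V\|_{2,\infty}\lessapprox(\sqrt\ell+\|V\|_{2,\infty})\,a_2.$$

Let $\bar v=v/(\ell(s\vee1))$. Then
$$\frac{a_1^2}{s\vee1}+\frac{a_2^2}{(s\vee1)^2}=\frac r{n'p}\Big(\bar v+\frac{\bar v^2}k\Big).$$
In pairwise mode $\bar v\lesssim\kappa+\sigma^2$, so this is $\lessapprox\varepsilon^2$. In imputing mode $\bar v\lessapprox\Theta((s\wedge1)+\sigma^2)$, so by (2) it is
$$\lessapprox\frac r{N_-}\big((s\wedge1)+\sigma^2\big)\Big(1+\frac{\sigma^2}{k\vee1}\Big)\lesssim\delta_0^2(s\wedge1)+\varepsilon^2.$$
Hence $a_1\lessapprox\delta_0\sqrt s$ and $a_2\lessapprox\delta_0s$ in case (a), while $a_1+a_2\lessapprox\delta_0\sqrt s+\varepsilon$ in case (b).

**Step 3: the diagonal.** The linear system for $\hat D$ has matrix $(P_{ij}^2)$. It differs from $I$ by at most $27\mu\ell\le1/2$ in absolute row sums, so its inverse has absolute row sums at most $2$. Since $(PS^\star P)_{ii}=|R_i|^2$,
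$$\|\hat D-D\|\lesssim\ell s+\max_i|(P(\hat\Sigma-S^\star-D)P)_{ii}|.\tag{4}$$
The maximum is at most $s\|E_0\|+2\sqrt s\|E_1\|+\|E_2\|$. Thus $\|\hat D-D\|\lessapprox\delta_0s$ in case (a), and $\|\hat D-D\|\lessapprox\delta_0\sqrt s+\varepsilon$ in case (b).

**Step 4: conclusion.** In case (a), these bounds give $|x^\top(\hat S-S^\star)x|\lessapprox\delta_0(|A^\top x|^2+s)$ for every unit vector $x$. The remaining claims follow by taking
$$\Xi=E_0O+E_1^\top VH_V^{-1/2},\qquad E=E_1O+(E_2+D-\hat D)VH_V^{-1/2}.\qquad∎$$

### B.4 Proof of Lemma 3(b) for Algorithm 2

**Step 1: unbiasedness.** For a kept sample, $T$ is uniform among all sets of size $r+1$ and is independent of $y$. Fix $y$, and put $X=[W\ y]$ and $b=W^\top y$. Cauchy–Binet gives $\mathsf N\,\mathbb E[\det X_T\det Y_T]=\det X^\top Y$ for every $Y$. Moreover,
$$\det X^\top X=|Py|^2,\qquad\mathrm{adj}(X^\top X)=\begin{pmatrix}|Py|^2I+bb^\top&-b\\-b^\top&1\end{pmatrix}.$$
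The gradient of $\det X^\top Y$ at $Y=X$ is $X\,\mathrm{adj}(X^\top X)$. Taking the value at $Y=X$, the first $r$ columns of the gradient, and the derivative along a rescaling of row $i$, we get
$$\mathsf N\,\mathbb E\Delta^2=|Py|^2,\quad\mathsf N\,\mathbb E\Delta\Phi=|Py|^2W-Pyb^\top,\quad\mathsf N\,\mathbb E\Delta^21_{i\in T}=|Py|^2|W_i|^2+(Py)_i^2.$$

Next, $\Phi^\top\Phi$ is the upper left block of $\mathrm{adj}(X_T^\top X_T)$. By Cauchy–Binet its entries are sums over the $r$-subsets of $T$, and each $r$-set lies in $d-r$ sets $T$. Hence $\mathsf N\,\mathbb E\Phi^\top\Phi/(d-r)=|Py|^2I+bb^\top$. Averaging over $y$ yields
$$\mathbb E(Wh+g)=(S^\star+D)W,\qquad\mathbb E\theta=\mathrm{diag}(P(S^\star+D)P).$$

**Step 2: size of the statistics.** Write $y=WBf+y'$ with $y'=Rf+\xi$, and now put $\bar v=s+\sigma^2$. Replacing $y$ by $y'$ leaves $\Delta$ unchanged. For $i\in T$, it changes $\Phi_i$ by $\pm\det(W_{T\setminus i})(Bf)^\top$. The entries of $y'$ have sub-Gaussian norm $O(\sqrt{\ell\bar v})$. Minors of $W$ of order $j$ are at most $(9\mu\ell)^{j/2}$, and $\mathsf N\le(e/\ell)^{r+1}$. Expanding along the column $y'$, we find that given $T$,
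$$\|\sqrt{\mathsf N}\Delta\|_{\psi_2}\le C^r\sqrt{\bar v},\qquad\|\sqrt{\mathsf N}\Phi_ix\|_{\psi_2}\le\frac{C^r}{\sqrt\ell}\big(|B^\top x|+\sqrt{\bar v}|x|\big)1_{i\in T}.\tag{5}$$

**Step 3: concentration.** Let $\gamma=C^r/\sqrt{n'\ell}$. In the sparse case $k\lesssim\log2r$. Lemma 2 and a small choice of $c_2$ therefore give $\gamma\lessapprox\sqrt{r/(N_-(k\vee1))}$. Use (5), $\mathbb P(i\in T)\le2\ell$, and Bernstein's inequality entrywise, truncating as in Lemma 1. Powers of $r$ are absorbed in $C^r$. With $G=(\bar g-\mathbb Eg)H^{-1/2}$ and $\Xi_0=H^{-1/2}(\bar h-\mathbb Eh)H^{-1/2}$, w.o.p.
$$\|G\|+\frac{\|G\|_{2,\infty}}{\sqrt\ell}\lessapprox\gamma(\sqrt{\bar v}+\bar v),\qquad\|\Xi_0\|\lessapprox\gamma(1+\bar v),\qquad\|\bar\theta-\mathbb E\theta\|_\infty\lessapprox\ell\gamma\bar v.$$
The first quantity is $\lessapprox\delta_0\sqrt s+\varepsilon$, and the second is $\lessapprox\delta_0$. As in (4),
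$$\|\hat D-D\|\lessapprox\ell(s+\delta_0\sqrt s+\varepsilon).\tag{6}$$
Since $WH^{1/2}=(A-R)O$, the claim holds with $\Xi=O\Xi_0$ and $E=G-RO\Xi_0+(D-\hat D)WH^{-1/2}$. ∎

## Appendix C. Validity of the confidence regions (Theorem 3)

Condition on $W$ and $n'$, so that the kept samples are i.i.d. By Appendix B.2, we may assume $(W,s)$ is good with $\sqrt s\lessapprox\varepsilon$. Let $\pi=p$ in the dense case and $\pi=\ell$ in the sparse case. Put
$$N=n'\pi,\qquad\psi=1+\omega/\sqrt\pi,\qquad\Upsilon=H+(\omega^2/\pi)I.$$
Since $r$ is bounded, w.o.p. $N\asymp npq^r$ and $\varepsilon\asymp\omega\psi/\sqrt{\ell N}$. It follows that $Ls\lesssim\sigma^2$. Also $\|\Upsilon^{-1/2}\|\lesssim1/\psi$ and $\|\Upsilon^{1/2}H^{-1/2}\|\lesssim\psi$.

In both cases write $g=Pz$ and $h=W^\top z$. This agrees with Algorithm 2 because $W^\top\Phi=\Delta I$. Since $U^\natural=W+RB^{-1}$,
$$(\tilde U_i-U_i^\natural)\hat H=(\bar g-\mathbb Eg)_i+(P(D-\hat D)W)_i-R_iB^{-1}(\hat H-H).\tag{7}$$

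**Step 1: upper bounds on the summands.** Use (1) and (3) with $v\asymp\omega^2$ in the dense case, and (5) in the sparse case. They give
$$\mathbb E(g_ix)^2\lesssim\frac{\omega^2}\pi x^\top\Upsilon x,\qquad|g_i\Upsilon^{-1/2}|\lessapprox\frac\omega\pi,\qquad\|H^{-1/2}h\Upsilon^{-1/2}\|\lessapprox\psi,\tag{8}$$
where the last two hold w.o.p. On the exceptional event for $\Omega_1$ in Appendix B.3 we still have $\mathrm{Var}(u_j)\lesssim d\omega^2$. Hence the exceptional events contribute negligibly to all moments used below.

**Step 2: a matching lower bound on the variance.** Write $g_ix=y^\top Qy$, where the symmetric matrix $Q$ depends only on the sampling pattern. By unbiasedness, $\bar Q=\mathbb EQ$ is the symmetric part of $P\mathbf e_ix^\top W^\top$. Given $Q$, the centered variable $2\xi_i((QA)_if+\sum_{j\ne i}Q_{ij}\xi_j)$ is uncorrelated with the rest of $y^\top Qy$.

Row $i$ of $Q$ is nonzero with probability $O(\pi)$, and $Q_{ij}$ is nonzero with probability $O(\pi^2)$ for $j\ne i$. Cauchy–Schwarz therefore gives
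$$\mathrm{Var}(g_ix)\gtrsim\frac{\omega^2}\pi|(\bar QA)_i|^2+\frac{\omega^4}{\pi^2}\sum_{j\ne i}\bar Q_{ij}^2\gtrsim\frac{\omega^2}\pi x^\top\Upsilon x.$$
The last step uses $2(\bar QA)_i=P_{ii}x^\top B+(W_ix)R_i$ and $2\bar Q_{ij}=P_{ii}W_jx+P_{ij}W_ix$, together with $|W_i|\lesssim\sqrt\ell$.

Thus $\Gamma_i=\mathrm{Cov}(g_i)\asymp(\omega^2/\pi)\Upsilon$. By (8), the standardized summands are w.o.p. at most $L^C/\sqrt\pi=o(\sqrt{n'})$. Lindeberg's theorem shows that $\sqrt{n'}(\bar g-\mathbb Eg)_i\Gamma_i^{-1/2}$ converges to $\mathcal N(0,I_r)$. Chebyshev's inequality shows that $\Gamma_i^{-1/2}\hat\Gamma_i\Gamma_i^{-1/2}\to I$ in probability.

**Step 3: the remainders.** In the sparse case, (6) gives $\|\hat D-D\|\lessapprox\ell\varepsilon$. In the dense case, apply Lemma 1 to the scalars $(P\hat y_2)_j$ and $(P\hat y_3)_j$. Then (4) gives
$$\|\hat D-D\|\lessapprox\ell s+\frac{\omega^2}{p\sqrt{n'}}+\frac{\omega^2}{n'p^2}\lessapprox(\sqrt\ell+N^{-1/2})\,\varepsilon.$$
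By (8) and Bernstein's inequality,
$$\psi\|H^{-1/2}(\hat H-H)\Upsilon^{-1/2}\|\lessapprox\psi^2/\sqrt{n'}+\|\hat D-D\|\lessapprox\delta_0.\tag{9}$$

Multiply (7) by $\sqrt{n'}\,\Gamma_i^{-1/2}$. The second term becomes $O(\|\hat D-D\|/\varepsilon)=o(1)$. The third becomes $\lessapprox\delta_0|R_i|/(\sqrt\ell\,\varepsilon)\lessapprox\delta_0$, which is also $o(1)$. This proves the coverage claim.

By (9), $H^{-1/2}\hat HH^{-1/2}\to I$. The diameter of $\mathsf{CR}_i$ is therefore $O(\omega N^{-1/2}\|\Upsilon^{1/2}H^{-1/2}\|)=O(\sqrt\ell\,\varepsilon)$. ∎

## Appendix D. The lower bound (Theorem 1)

### D.1 Construction

Take independent standard Gaussian factors: $r-m$ *strong* ones, collected in a vector $x$, and $m$ *weak* ones $z_1,\dots,z_m$. Set $m=\lfloor r/2\rfloor$ if $r\ge C_3L$ for a large constant $C_3$, and $m=1$ otherwise. All noise variables are $\mathcal N(0,\omega^2)$. Let $w=11/(9\kappa)$, fix $\varepsilon\in(0,1]$, and put $\rho=\varepsilon/\sqrt m$, so that $\rho^2\lessapprox\varepsilon^2/r$.

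Divide coordinates $2,\dots,d$ as evenly as possible into $r$ *types*. Coordinates of one type carry the same signal. There is one type for each strong factor, whose signal is that factor. The other $m$ types and the first coordinate carry the signals
$$t_a=o_a^\top x+\sqrt w\,z_a\quad(1\le a\le m),\qquad o_0^\top x+\rho\sqrt w\sum_a\vartheta_az_a.$$
Only $\vartheta\in\{\pm1\}^m$ is unknown. The vectors $o_a$ are chosen below, with $\|[o_0\cdots o_m]\|\le1/50$.

The loading matrix is $X\,\mathrm{diag}(I,\sqrt wI)$, where $X$ has row norms at most $1.1$ and $0.9I\preceq\ell X^\top X\preceq1.1I$. By scaling we may take $\lambda=0.9w/\ell$. The model then lies in $\mathcal P$, and $\sigma^2\asymp\omega^2/w$.

Let $u=(o_0^\top,\rho\vartheta^\top)$ be the first row of $X$, let $X_0$ contain the other rows, and put $G_0=X_0^\top X_0$. The first row of $U^\star U^{\star\top}$, without its first entry, equals $uG_0^{-1}X_0^\top/(1+uG_0^{-1}u^\top)$. The denominator is $1+O(\ell)$ and is $O(\ell)$-Lipschitz in $u$. Hence two first rows $u,u'$ give subspaces with
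$$\mathrm{dist}\gtrsim|u-u'|.\tag{10}$$

Let $\mathsf H^2$ be one minus the Hellinger affinity between the one-sample laws of two sign vectors that differ only in coordinate $a$. Write $K=k\vee1$ and
$$\beta=\min\Big\{1,\frac{\rho^2w^2K}{\omega^2(\omega^2+Kw)}\Big\}.$$
We will prove
$$\mathsf H^2\le L^Cp\Big[\frac{q\rho^2w^2}{(1+\omega^2)^2}+(1\wedge C_2k)^r\beta\Big]+\frac1{100n}.\tag{11}$$
Multiplying by $n$ gives
$$n\mathsf H^2\le L^C\Big[\frac{\varepsilon^2}{\varepsilon_{\rm pair}^2}+\min\Big\{N_+,\frac{\varepsilon^2}{\varepsilon_{\rm full}(N_+)^2}\Big\}\Big]+\frac1{100}.\tag{12}$$

### D.2 Reduction to two dimensions

Fix $\Omega$, and let $M$ be the number of observed coordinates of type $t_a$. If $1\notin\Omega$ or $M=0$, the two laws agree, as one sees by changing the sign of $z_a$. This accounts for the factor $p$ in (11).

Otherwise, reveal any linear functions of the factors other than $z_a$ that determine the signals of all other observed types. This can only increase the Hellinger distance. What remains is the average of the $M$ observations of $t_a$, together with $y_1$.

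This pair is conditionally Gaussian. Its means, and its variances $V_1,V_2$, are the same under both hypotheses. Its covariance is $V_{12}\pm\rho w$. Write the two covariance matrices as $\bar\Sigma^{1/2}(I\pm F)\bar\Sigma^{1/2}$, where $\bar\Sigma$ is their average. The affinity is $\det(I-F^2)^{1/4}\ge1-\mathrm{tr}F^2$. With $\gamma=1-V_{12}^2/(V_1V_2)$, a direct computation gives
$$\mathsf H_\Omega^2\le\mathrm{tr}F^2\le\min\Big\{2\rho^2w^2\|\bar\Sigma^{-1}\|^2,\ \frac{4\rho^2w^2}{\gamma^2V_1V_2}\Big\}.\tag{13}$$

Revealing every factor except $z_a$ gives $V_1=w+\omega^2/M$, $V_2\ge\omega^2$ and $V_{12}=0$. So for every pattern,
$$\mathsf H_\Omega^2\lesssim\min\Big\{1,\frac{\rho^2w^2M}{\omega^2(\omega^2+Mw)}\Big\}.\tag{14}$$

We have $\mathbb EM\le2k$. If $k\ge1/C_2$, then (11) follows from (14) and Jensen's inequality. If $k<1/C_2$ and $\omega\ge1$, then (14) gives $\mathsf H^2\lesssim pk\rho^2w^2/\omega^4$, which also suffices.

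From now on, assume $k<1/C_2$ and $\omega<1$. Types are observed independently, each with probability at most $2k$, and $\mathbb EM^2\le4k$.

### D.3 Large rank: $r\ge C_3L$

There are vectors $o_0',\dots,o_m'\in\mathbb R^{r-m}$ with two properties. First, $\|[o_0'\cdots o_m']\|\le3$. Second, any family of at most $cr$ vectors taken from the $o_a'$ and the standard basis has Gram matrix at least $I/4$.

To see this, take independent $\mathcal N(0,I/(r-m))$ vectors. The singular values of a standard Gaussian $i\times j$ matrix with $i\ge j$ lie within $\sqrt i\pm(\sqrt j+t)$ with probability at least $1-2e^{-t^2/2}$ (Vershynin, 2012, Corollary 5.35). Apply this with $t=\sqrt r/100$ to the whole matrix, to each set of chosen columns, and to the entries of those columns in the chosen coordinates. For small $c$, a union bound succeeds. Put $o_a=o_a'/150$.

If at most $cr-1$ types are observed, reveal the strong and weak parts of each observed type other than $t_a$. The Gram bound gives $\bar\Sigma\succeq c'I$, so $\mathsf H_\Omega^2\lesssim\rho^2w^2$ by (13). Since $\mathbb P(M\ge1)\le2k$, these patterns contribute $O(pk\rho^2w^2)$.

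More types are observed with probability at most $2^r(2k)^{cr-1}\le e^{-r}\le1/(100n)$. This proves (11), and the term containing $\beta$ is not needed.

### D.4 Small rank: $r<C_3L$

Here $m=1$, and powers of $r$ are absorbed in $\lessapprox$. Let $\nu=w+\omega^2\le2$, so that $\beta\asymp\min\{1,\rho^2w^2/(\omega^2\nu)\}$. We use one of two designs.

- *Design I*, if $r\le3$ or $\nu\ge k$. The strong factors are $h_1,\dots,h_{r-1}$. Set $g=0$ and $\theta=1$.
- *Design II*, if $r\ge4$ and $\nu<k$. The strong factors are $g,h_1,\dots,h_{r-2}$. Set $\theta=\sqrt k$.

In both designs $\nu\lesssim\theta^2$. With $b=r^{-3/2}/100$, take
$$o_1^\top x=b\Big(g+\theta\sum_ih_i\Big),\qquad o_0^\top x=b\sum_ii\,h_i.$$
Reveal the strong factors whose types are observed, and let $\mathcal J$ index the hidden $h_i$. Let $\iota=1$ if we are in Design II and $g$ is hidden, and $\iota=0$ otherwise. Then
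$$V_1=w+\frac{\omega^2}M+b^2(\iota+\theta^2|\mathcal J|),\qquad V_2=\rho^2w+\omega^2+b^2\sum_{\mathcal J}i^2,\qquad V_{12}=b^2\theta\sum_{\mathcal J}i.$$
Cauchy–Schwarz gives $\gamma V_1\ge w+\omega^2/M+b^2\iota$. We bound the contribution of each kind of pattern to $\mathsf H^2/p$.

1. *All types are observed.* By (14), the contribution is $O((2k)^r\beta)$.

2. *$\iota=1$ and $\mathcal J\neq\emptyset$.* Then $\gamma^{-1},V_1^{-1},V_2^{-1}\lessapprox1$. By (13), the contribution is $\lessapprox k\rho^2w^2$.

3. *$\iota=1$ and $\mathcal J=\emptyset$.* Then $\gamma=1$, and
$$\mathsf H_\Omega^2\lessapprox\frac{\rho^2w^2}{\rho^2w+\omega^2}\le\min\Big\{w,\frac{\rho^2w^2}{\omega^2}\Big\}\lesssim\nu\beta.$$
This pattern needs $r-1$ observed types, and $\nu<k$. The contribution is $\lessapprox(2k)^r\beta$.

4. *$\iota=0$ and $|\mathcal J|\ge2$.* The weights $i$ are distinct, so $\gamma\ge1/(4r^2)$ and $\mathsf H_\Omega^2\lessapprox\rho^2w^2/\theta^2$. In Design I, the pattern has probability at most $2k$. In Design II, both $t_1$ and $g$ are observed, which has probability at most $4k^2=4k\theta^2$. Either way the contribution is $\lessapprox k\rho^2w^2$.

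5. *$\iota=0$ and $|\mathcal J|=1$.* Here $\gamma V_1\ge\nu/M$, $V_1\lesssim\theta^2$ and $V_2\ge b^2$. Hence $\mathsf H_\Omega^2\lessapprox M^2\rho^2w^2\theta^2/\nu^2$. The pattern needs $r-1$ observed types, so the contribution is $\lessapprox(2k)^{r-1}\rho^2w^2\theta^2/\nu^2$.
   - In Design II this is $\lesssim(2k)^r\beta$, because $\theta^2=k$ and $\rho^2w^2/\nu^2\lesssim\beta$.
   - In Design I it is $\lessapprox k\rho^2w^2$. Indeed, either $r\ge4$ and $\nu\ge k$, or $r\in\{2,3\}$ and $\nu\ge w\ge1/L$.

For $r=1$, only the first case occurs. This completes the proof of (11).

### D.5 Conclusion

Whenever $n\mathsf H^2\le1/8$, neighboring $n$-sample laws are within total variation $\sqrt{2n\mathsf H^2}\le1/2$. Under the uniform prior on $\vartheta$, every estimator then gets each sign wrong with probability at least $1/4$. Decode a subspace estimate to the nearest hypothesis. By (10), its loss is at least a constant times $\varepsilon$ times the fraction of wrong signs. Hence $\mathcal R\gtrsim\varepsilon$.

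Choosing $\varepsilon=\min\{1,L^{-C}\varepsilon_{\rm pair},L^{-C}\varepsilon_{\rm full}(N_+)\}$ in (12) proves the first claim of Theorem 1.

Now suppose $N_+\le rL^{-C}$ with $C$ large. If $r<C_3L$, the term $N_+$ in (12) is negligible. If $r\ge C_3L$ and $k<1/C_2$, that term is absent, by Sections D.2 and D.3. In both cases we may take $\varepsilon=\min\{1,L^{-C}\varepsilon_{\rm pair}\}$.

In the remaining case, $np=N_+\le m/4$. Replace $\rho\vartheta$ by a uniform unit vector in $\mathbb R^m$, and reveal all factors and all noise. With probability at least $1/2$, the first coordinate is observed at most $m/2$ times. The data then depend on the unknown vector only through its projection onto an independent subspace of dimension at most $m/2$. Reflection across this subspace preserves the prior and the data, and it moves the vector by a squared distance of at least $2$ on average. By (10), $\mathcal R\gtrsim1$. ∎
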